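\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\l}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}

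\begin{document}

\title[Completeness for arbitrary boundary conditions]
{On the completeness of root functions of first order systems with arbitrary boundary conditions and generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $-iB^{-1}y'+Q(x)y=\l y$, $Cy(0)+Dy(1)=0$, where $B$ is any nonsingular complex diagonal matrix and $Q$ is summable. We find all boundary conditions for which the root functions are complete for at least one potential, and prove that for these conditions completeness holds on a dense $G_\delta$ set of potentials. If the entries of $B$ do not lie on one line through the origin, only the two Cauchy problems are excluded. If the entries of $B$ are distinct, we give explicit potentials for which all these problems are complete simultaneously.

We also prove that an equation of order $n$ with generic coefficients is complete under every two-point boundary condition other than the Cauchy conditions. In contrast, we exhibit a problem for $y^{(6)}=\mu y$ with infinite, real and simple spectrum whose eigenfunctions have infinite defect.
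\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question whether the root functions of a two-point boundary value problem (BVP) for the equation
\begin{equation}\label{ode}
y^{(n)}+p_{n-2}(x)y^{(n-2)}+\dots+p_0(x)y=\l^ny,\qquad p_s\in L^1[0,1],
\end{equation}
span $L^2[0,1]$ goes back to Birkhoff~\cite{Bir} and Tamarkin~\cite{Tam}, who treated regular boundary conditions. For irregular separated conditions, completeness was announced by Keldysh~\cite{Kel} and proved by Shkalikov~\cite{Shk76}; see also the work of Khromov~\cite{Khr}. For $n=2$ it holds under all non-degenerate conditions~\cite{Mar}, while under degenerate ones it depends on the potential~\cite{Mal,Mak15}. For $n\ge3$ and irregular non-separated conditions only particular classes have been studied; see~\cite{Shk83,Loc} and Rykhlov's paper~\cite{Ryk} on two-term conditions for $y^{(5)}$.

Our main object is the first order system
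\begin{equation}\label{sys}
-iB^{-1}y'+Q(x)y=\l y,\qquad y=\col(y_1,\dots,y_n),\quad x\in[0,1],
\end{equation}
where $B=\diag(b_1,\dots,b_n)$, $b_j\in\bC\setminus\{0\}$, and $Q=(q_{jk})\in L^1([0,1];\bC^{n\times n})$. The boundary conditions are
\begin{equation}\label{bc}
Cy(0)+Dy(1)=0,\qquad C,D\in\bC^{n\times n},\quad \rank\begin{pmatrix}C&D\end{pmatrix}=n .
\end{equation}
The corresponding operator in $L^2([0,1];\bC^n)$ is denoted by $L=L_{C,D}(Q)$. We call it \emph{complete} if its resolvent set is non-empty and its root functions span the space.

Regular conditions for \eqref{sys} were introduced by Birkhoff and Langer~\cite{BirLan}. Malamud and Oridoroga~\cite{MO} proved completeness for every $Q$ under the wider class of weakly regular conditions. Outside this class the answer depends on $Q$. Lunyov and Malamud~\cite[Theorem~4.1]{LM} proved completeness whenever one of two explicit quantities, the second being linear in $Q(0)$ and $Q(1)$, is non-zero in three suitable directions. Finer sufficient conditions for $2\times2$ systems were obtained in~\cite{AMO,KS,Mak23,LM23}. A complete problem may have an incomplete adjoint~\cite{ALMO}.

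The $n\times n$ results rest on the following requirement~\cite[Theorem~2.4]{LM}. On three rays not contained in a half-plane, the characteristic determinant must be as large, up to a power of $\l$, as the product of all the growing exponentials $e^{ib_j\l}$. This can fail on every ray and for every potential. That happens, for instance, when the $b_j$ are the fifth roots of unity and $\rank D=1$. It has therefore remained unknown which boundary conditions are compatible with completeness at all. We show that they are exactly the following ones.

\begin{definition}\label{def:proper}
If $b_1,\dots,b_n$ do not lie on one line through the origin, conditions \eqref{bc} are called \emph{proper} when $C\ne0$ and $D\ne0$. If they lie on such a line, $n_+$ on one half-line and $n_-$ on the other, conditions \eqref{bc} are called \emph{proper} when
\[
\min\{\rank C,\rank D\}\ge\max\{n_+,n_-\}.
\]
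\end{definition}

Our main result is Theorem~\ref{th:main}. \emph{If the boundary conditions are not proper, then no potential makes $L$ complete. If they are proper, then $L$ and $L^*$ are complete for all $Q$ in a dense $G_\delta$ subset of $L^1$. When the $b_j$ are distinct, one such set serves all proper conditions at once.} Thus, in the non-collinear case, regularity of any kind is irrelevant for a typical potential, and only the conditions $y(0)=0$ and $y(1)=0$ must be excluded.

This is deduced from explicit statements. The ranks of $C$ and $D$ impose an upper bound on the density of the eigenvalues. Theorem~\ref{th:suff} shows that attaining this bound implies completeness for every summable $Q$, provided the $b_j$ are distinct vertices of $\conv\{0,b_1,\dots,b_n\}$. For general $B$ this implication is false. The key point of the paper is that it becomes true for potentials with a dense set of jumps (Lemma~\ref{lem:jumps}), under a mild restriction when the $b_j$ are not distinct. For distinct $b_j$, Proposition~\ref{prop:density} shows that the bound is attained if certain non-zero polynomials in $Q(0)$, $Q(1)$ do not vanish. It also gives potentials for which the bound is attained under all boundary conditions.

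The same method applies to \eqref{ode}. By Theorem~\ref{th:ode}, \emph{for generic coefficients every two-point problem other than the two Cauchy problems is complete}. Proposition~\ref{prop:example} shows that an infinite discrete spectrum does not suffice for completeness, even when all $p_s$ vanish. We know of no earlier example of this kind.

We do not obtain a criterion for an individual potential. When some $b_j$ coincide, we also do not prove that the generic set can be chosen independently of $C$ and $D$.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:det} treats the characteristic determinant, and Section~\ref{sec:entire} the solutions that are entire in $\l$. The completeness results for systems are proved in Section~\ref{sec:compl}, and those for \eqref{ode} in Section~\ref{sec:ode}.

\textbf{Notation.} We put
\[
a_j=ib_j,\quad A=iB,\quad V=-AQ,\quad r_0=\rank C,\quad r_1=\rank D,\quad a_S=\sum_{j\in S}a_j,
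\]
and $\Pi=\conv\{0,a_1,\dots,a_n\}$. Note that $r_0+r_1\ge n$. For an eigenvalue $\alpha$ of $A$, $E_\alpha$ is its spectral projection. On a ray $\l=tz$, $t\to+\infty$, we write $F=O^*(G)$ if $F=O(t^NG)$ for some $N$. The positive constant $c$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

The equation $(L-\l)u=f$ takes the form
\begin{equation}\label{inh}
u'=(\l A+V(x))u+g(x),\qquad Cu(0)+Du(1)=0,\qquad g=Af.
\end{equation}
Let $\Phi(x,\l)$ be the fundamental matrix of the homogeneous equation with $\Phi(0,\l)=I$, and let $\Delta(\l)=\det(C+D\Phi(1,\l))$. If $\Delta\not\equiv0$, the resolvent is compact and the eigenvalues, with their algebraic multiplicities, are the zeros of $\Delta$. In this case $f$ is orthogonal to all root functions of $L^*$ if and only if $(L-\l)^{-1}f$ is entire. We use three transformations, all of which preserve properness.

\emph{Gauge transform} (cf.~\cite[Section~2]{LM}). Let $V_d=\sum_\alpha E_\alpha VE_\alpha$ and $W'=V_dW$, $W(0)=I$. The substitution $u=W\wt u$ is a similarity that leaves $\Delta$ unchanged. It replaces $D$ by $DW(1)$ and $V$ by
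\begin{equation}\label{gauge}
\wt V=W^{-1}(V-V_d)W .
\end{equation}
The new potential is \emph{reduced}, that is, $E_\alpha\wt VE_\alpha=0$ for all $\alpha$. For fixed $V_d$, any reduced $\wt V\in L^1$ can occur, and $V$ depends continuously on $\wt V$.

\emph{Reflection.} The change $x\mapsto1-x$ replaces $A$ by $-A$ and interchanges $C$ and $D$.

\emph{Adjoint.} By Green's formula, $L^*$ is an operator of the same type with matrices $B^*,Q^*,C_*,D_*$. The boundary values of the functions in its domain are the pairs $(B^*C^*v,-B^*D^*v)$, $v\in\bC^n$. Hence
\begin{equation}\label{adj}
\ker C_*=B^*C^*\ker D^*,\qquad \ker D_*=B^*D^*\ker C^* ,
\end{equation}
so that $\rank C_*=r_1$ and $\rank D_*=r_0$.

We need the Birkhoff asymptotics on every ray. The short proof below is known; cf.~\cite{SS}.

\begin{lemma}\label{lem:birk}
Let $V$ be reduced. For large $|\l|$ there is a fundamental matrix $P(x,\l)e^{\l Ax}$ with $P=I+o(1)$ as $|\l|\to\infty$, uniformly in $x$ and $\arg\l$. It satisfies
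\begin{equation}\label{int}
P_{jk}(x,\l)=\delta_{jk}+\int_{x_{jk}}^xe^{\l(a_j-a_k)(x-t)}(VP)_{jk}(t,\l)\,dt,
\end{equation}
where $x_{jk}=0$ if $\Re\l(a_j-a_k)\le0$ and $x_{jk}=1$ otherwise. It is holomorphic in every open sector in which the $x_{jk}$ are constant.
\end{lemma}

\begin{proof}
Write \eqref{int} as $P=I+\cK P$ in the space of continuous matrix functions. The exponentials have modulus at most $1$, so $\cK$ is uniformly bounded. Since $V$ is reduced, $\cK I\to0$ by the Riemann--Lebesgue lemma. Change the order of integration in $\cK^2$. The inner integrals then have the form $\int e^{\l(a_l-a_j)t+\mathrm{const}}V_{jl}(t)\,dt$, with $a_l\ne a_j$, over intervals on which the exponential has modulus at most $1$. They tend to zero uniformly, so $\|\cK^2\|\to0$. Hence $P=I+(1-\cK^2)^{-1}(1+\cK)\cK I$ has the required properties.
\end{proof}

For $S\subset\{1,\dots,n\}$ and matrices $M_0,M_1$, let $\cD_S(M_0,M_1)$ be the determinant whose $j$th column is that of $DM_1$ if $j\in S$, and that of $CM_0$ otherwise. It vanishes unless $n-r_0\le|S|\le r_1$. By multilinearity,
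\begin{equation}\label{expand}
\Delta(\l)\det P(0,\l)=\sum_{n-r_0\le|S|\le r_1}e^{\l a_S}\,\cD_S\bigl(P(0,\l),P(1,\l)\bigr).
\end{equation}
Therefore $\Delta(\l)=O^*(e^{H(\l)})$ on every ray, where
\begin{equation}\label{H}
H(z)=\max\{\Re(za_S):\ n-r_0\le|S|\le r_1\}.
\end{equation}
The number $\ell=\int_0^{2\pi}H(e^{i\theta})\,d\theta$ is the perimeter of the convex hull of the points $a_S$ occurring in \eqref{H}. Let $N(R)$ be the number of zeros of $\Delta$ in the disc $|\l|\le R$. If $\Delta\not\equiv0$, Jensen's formula gives $\liminf N(R)/R\le\ell/2\pi$.

\begin{definition}
The spectrum has \emph{maximal density} if $\Delta\not\equiv0$ and $N(R)/R\to\ell/2\pi$ as $R\to\infty$.
\end{definition}

The three transformations above replace this convex hull by a congruent one and preserve $N(R)$. Hence they preserve maximal density.

As in~\cite{LM}, we call $z$ \emph{feasible} if $\Re(za_j)\ne0$ for all $j$ and $\Re z(a_j-a_k)\ne0$ whenever $a_j\ne a_k$. For such $z$ put
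\[
p(z)=\#\{j:\Re(za_j)>0\},
\]
and let $k(z)$ be the integer in $[n-r_0,r_1]$ nearest to $p(z)$. The maximum in \eqref{H} is attained exactly at the sets of $k(z)$ indices with the largest values of $\Re(za_j)$. All these sets have the same sum $a_S$. We denote by $\cD^z$ the sum of $\cD_S$ over them. As $z$ varies, only finitely many polynomials $\cD^z$ occur.

We recall three facts on an entire function $F\not\equiv0$ of exponential type with indicator $h_F$; see~\cite[Chapters~III and~IV]{Lev}. First, $F$ has completely regular growth if and only if its zeros have density $\frac1{2\pi}\int_0^{2\pi}h_F(e^{i\theta})\,d\theta$. Second, the set of rays of completely regular growth is closed. Third, if $F$ has completely regular growth, then $h_{FG}=h_F+h_G$ for every entire $G$ of exponential type. Since $h_\Delta\le H$, these facts give the following.

\begin{lemma}\label{lem:crg}
(i) If $t^{-1}\log|\Delta(tz)|\to H(z)$ for every feasible $z$, then the spectrum has maximal density.

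(ii) If the spectrum has maximal density, then $h_{\Delta G}=H+h_G$ for every entire function $G$ of exponential type.
\end{lemma}

\section{Asymptotic behavior of the characteristic determinant}\label{sec:det}

\begin{lemma}\label{lem:poly}
Let $z$ be feasible.

(i) The polynomial $\cD^z(M_0,M_1)$ is not identically zero.

(ii) Let the $b_j$ be distinct and numbered so that $\Re(za_j)$ decreases. Then $\cD^z(I+X^0,I+X^1)$ is a non-zero polynomial in the entries of a strictly upper triangular matrix $X^0$ and a strictly lower triangular matrix $X^1$.
\end{lemma}

\begin{proof}
(i) Let $k=k(z)$. Since $\ran C+\ran D=\bC^n$ and $n-r_0\le k\le r_1$, the space $\bC^n$ has a basis consisting of $k$ vectors from $\ran D$ and $n-k$ vectors from $\ran C$. Fix a maximizing set $S$. Choose $M_1$ with zero columns outside $S$, and $M_0$ with zero columns in $S$, so that $\cD_S(M_0,M_1)$ is the determinant of this basis. The other terms of $\cD^z$ then vanish.

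(ii) Now $\cD^z=\cD_S$ with $S=\{1,\dots,k\}$. Whether $\cD_S(M_0,M_1)$ vanishes depends only on two subspaces: the span of the last $n-k$ columns of $M_0$ and the span of the first $k$ columns of $M_1$. The matrices $I+X^0$ and $I+X^1$ produce open subsets of the two Grassmannians. So (ii) follows from (i).
\end{proof}

In the situation of Lemma~\ref{lem:poly}(ii), let $\Omega(z)$ be the non-zero homogeneous part of lowest degree of $\cD^z(I+X^0,I+X^1)$, evaluated at
\begin{equation}\label{Xval}
X^0_{jk}=\frac{b_jq_{jk}(0)}{b_j-b_k}\quad(j<k),\qquad X^1_{jk}=\frac{b_jq_{jk}(1)}{b_j-b_k}\quad(j>k).
\end{equation}
This is a non-zero polynomial in the entries of $Q(0)$ and $Q(1)$. When $k(z)=p(z)$, the homogeneous parts of degrees $0$ and $1$ are the quantities $\omega_0(z)$ and $\omega_1(z)$ of~\cite{LM}.

\begin{proposition}\label{prop:density}
Let the $b_j$ be distinct. Each of the following conditions implies that the spectrum of $L_{C,D}(Q)$ has maximal density.

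(i) The functions $q_{jk}$, $j\ne k$, are continuous at $0$ and $1$, and $\Omega(z)\ne0$ for all feasible $z$.

(ii) For $j\ne k$, as $x\downarrow0$,
\begin{equation}\label{power}
q_{jk}(x)=(c^0_{jk}+o(1))x^{\nu^0_{jk}},\qquad q_{jk}(1-x)=(c^1_{jk}+o(1))x^{\nu^1_{jk}},
\end{equation}
where all $c^m_{jk}\ne0$, all $\nu^m_{jk}\in[0,1)$, and the numbers $1+\nu^m_{jk}$ are linearly independent over $\bQ$.
\end{proposition}

Note that condition (ii) does not involve $C$ and $D$.

\begin{proof}
In case (i), relations \eqref{power} hold with zero exponents and with coefficients that may vanish. Fix a feasible $z$, number the $b_j$ as in Lemma~\ref{lem:poly}(ii), and let $\l=tz$. Apply Lemma~\ref{lem:birk} to $\wt V$. The gauge matrix $W$ is diagonal, and \eqref{int} shows that
\[
P(0,\l)=I+X^0(\l),\qquad W(1)P(1,\l)=(I+X^1(\l))\bigl(W(1)+o(1)\bigr).
\]
Here $X^0$ is strictly upper triangular, $X^1$ is strictly lower triangular, and the last factor is diagonal.

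Since $\wt V$ is bounded near the endpoints, \eqref{int} gives $P_{lk}=O(1/t)$ there for $l\ne k$. Hence, for $j<k$,
\[
X^0_{jk}=-\int_0^1e^{-\l(a_j-a_k)x}\wt V_{jk}P_{kk}\,dx+O(t^{-2})
=\frac{a_j\bigl(c^0_{jk}\Gamma(1+\nu^0_{jk})+o(1)\bigr)}{\bigl((a_j-a_k)\l\bigr)^{1+\nu^0_{jk}}}.
\]
In the same way, for $j>k$,
\[
X^1_{jk}=-\frac{a_j\bigl(c^1_{jk}\Gamma(1+\nu^1_{jk})+o(1)\bigr)}{\bigl((a_k-a_j)\l\bigr)^{1+\nu^1_{jk}}}.
\]
By \eqref{expand}, with $S=\{1,\dots,k(z)\}$ and a non-zero constant $\gamma$,
\[
\Delta(\l)e^{-\l a_S}=(\gamma+o(1))\,\cD^z\bigl(I+X^0(\l),I+X^1(\l)\bigr)+O(e^{-ct}).
\]
In case (i) the polynomial on the right equals $(\Omega(z)+o(1))\l^{-N}$ for some $N$. In case (ii) distinct monomials have distinct orders in $t$, so one of them dominates. In both cases $|\Delta(\l)|\ge ct^{-N}e^{H(\l)}$ for some $N$, and Lemma~\ref{lem:crg}(i) applies.
\end{proof}

\section{Growth of entire solutions}\label{sec:entire}

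Throughout this section $V$ is reduced, the spectrum has maximal density, and $f\in L^2$ is such that $u(\cdot,\l)=(L-\l)^{-1}f$ is entire. By variation of constants, $u(x,\cdot)$ is entire for each $x\in[0,1]$. Both $\Delta$ and $\Delta u(x,\cdot)$ have exponential type, hence so does $u(x,\cdot)$. Put
\[
h(x,z)=\limsup_{t\to+\infty}t^{-1}\log^+|u(x,tz)| .
\]
By the theory of the indicator diagram~\cite[Chapter~I]{Lev}, there is a compact convex set $K(x)\ni0$ such that
\begin{equation}\label{ind}
h(x,z)=\max_{\kappa\in K(x)}\Re(\kappa z),\qquad \log|u(x,\l)|\le h(x,\l)+o(|\l|).
\end{equation}

\subsection{Indicator diagrams}
On a ray $\l=tz$ the function $v=P^{-1}u$ satisfies $v'=\l Av+P^{-1}g$. Integrating each component from the appropriate endpoint, we obtain, uniformly in $x$,
\begin{equation}\label{rep}
u(x,\l)=P(x,\l)\bigl(e^{\l Ax}c(\l)+O^*(1)\bigr),\qquad c=\col(c_1,\dots,c_n).
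\end{equation}
Put $m_j(z)=\limsup t^{-1}\log|c_j(tz)|\in[-\infty,\infty)$. Since $P^{\pm1}=O^*(1)$,
\begin{equation}\label{affine}
h(x,z)=\max\Bigl\{0,\ \max_j\bigl(m_j(z)+x\Re(a_jz)\bigr)\Bigr\}.
\end{equation}
Thus $h$ is continuous, convex and piecewise linear in $x$. In particular,
\begin{equation}\label{convex}
K(x)\subset(1-x)K(0)+xK(1).
\end{equation}

\begin{lemma}\label{lem:K}
(i) If $K(0)=K(1)=\{0\}$, then $f=0$.

(ii) Let $K(x_0)=\{0\}$ and $x_0<1$. Then there is a convex hull $\Pi'$ of $0$ and some of the $a_j$ such that
\[
(x-x_0)\Pi'\subset K(x)\subset(x-x_0)\Pi,\qquad x\in[x_0,1].
\]
The first inclusion is an equality for $x$ close to $x_0$.
\end{lemma}

\begin{proof}
(i) By \eqref{convex}, $h\equiv0$. For feasible $z$ and $0<x<1$, formula \eqref{affine} then gives $m_j(z)+x\Re(a_jz)<0$ for all $j$. So $u(x,tz)=O^*(1)$. By the Phragm\'en--Lindel\"of and Liouville theorems, $u(x,\cdot)$ is a polynomial whose degree is bounded independently of $x$. Comparing the leading coefficients in $(L-\l)u=f$, we get $u=0$ and $f=0$.

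(ii) Let $\chi(z)=\lim_{x\downarrow x_0}h(x,z)/(x-x_0)$. This function is sublinear, hence continuous. By \eqref{affine} its value at each $z$ is one of the numbers $0$, $\Re(a_jz)$. It is therefore the support function of a set $\Pi'$ of the stated form. The two inclusions follow from the convexity of $h$ in $x$ and from the values of its slopes. For each fixed $z$ we have $h(x,z)=(x-x_0)\chi(z)$ for $x$ close to $x_0$. Since $\Pi'$ is an intersection of finitely many half-planes, the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $z$ be feasible. If $p(z)\ge n-r_0$, then $h(0,z)=0$. If $p(z)\le r_1$, then $h(1,z)=0$.
\end{lemma}

\begin{proof}
By reflection it suffices to prove the first assertion. Write $u(0,\l)=P(0,\l)v$. Variation of constants and the boundary conditions give
\[
\bigl(CP(0,\l)+DP(1,\l)e^{\l A}\bigr)v=-DP(1,\l)\zeta,\qquad \zeta_l=O^*\bigl(\max\{1,|e^{\l a_l}|\}\bigr).
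\]
Apply Cramer's rule and expand the determinants as in \eqref{expand}. Then $\Delta\,v_j$ is a sum of terms $O^*(1)\zeta_le^{\l a_S}$. Each term contains a determinant with the columns of $DP(1,\l)$ indexed by $S$ and by $l$, so it vanishes unless $l\notin S$ and $|S|+1\le r_1$. Consequently
\[
\Delta(\l)u(0,\l)=O^*\Bigl(\max_{|S|\le r_1}|e^{\l a_S}|\Bigr).
\]
This maximum is attained at a set with $\min\{p(z),r_1\}\ge n-r_0$ elements, so it equals $e^{H(\l)}$. Lemma~\ref{lem:crg}(ii) gives $h(0,z)=0$.
\end{proof}

\subsection{Potentials with a dense set of jumps}

\begin{definition}\label{def:rough}
A potential $Q$ is \emph{rough} if the reduced potential \eqref{gauge} has bounded variation, and its set $\Xi\subset(0,1)$ of jump points and its jumps $J(\xi)=\wt V(\xi+)-\wt V(\xi-)$ satisfy the following conditions.

(R1) The points of $\Xi$ and the number $1$ are linearly independent over the field $\bQ(b_1,\dots,b_n)$.

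(R2) For any eigenvalues $\alpha\ne\alpha'$ of $A$ and any open interval $\mathcal I\subset(0,1)$, the blocks $E_\alpha J(\xi)E_{\alpha'}$, $\xi\in\Xi\cap\mathcal I$, span $E_\alpha\bC^{n\times n}E_{\alpha'}$.
\end{definition}

For distinct $b_j$, condition (R2) says that each off-diagonal entry of $Q$ has a dense set of jumps. Roughness is preserved by reflection and by passing to the adjoint.

Rough potentials are dense in $L^1$. Indeed, the field in (R1) is countable. So there is a sequence $\{\xi_m\}$ satisfying (R1) that splits into dense subsequences, one for each pair $(j,k)$ with $b_j\ne b_k$. Let $J_m$ be the matrix unit of the pair to which $\xi_m$ belongs. It remains to add a small multiple of $x(1-x)\sum_{\xi_m<x}2^{-m}J_m$ to a smooth reduced potential.

The next lemma says that, for a rough potential, a growing exponential in $u$ excites every other exponential with the same rate of growth on a ray. The Gaussian averaging in its proof is a version of the FBI transform of microlocal analysis~\cite{Sjo}.

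\begin{lemma}\label{lem:jumps}
Let $Q$ be rough. Suppose that $0\le x_0<x_2\le1$, $z_0\ne0$, $r>0$, and
\[
h(x_0,z)=0\ \text{ for $z$ near $z_0$},\qquad h(x,z_0)=r(x-x_0)\ \text{ for }x\in[x_0,x_2].
\]
Let $\Sigma$ be the set of eigenvalues $\alpha$ of $A$ with $\Re(\alpha z_0)=r$.

(i) If $\alpha\in\Sigma$ and $x_1\in(x_0,x_2)$, then $(x_1-x_0)\alpha\in K(x_1)$.

(ii) Let $r=\max_j\Re(a_jz_0)$, let $|\Sigma|\ge2$, and let $w$ be a row with $wE_\alpha\ne0$ for all $\alpha\in\Sigma$. Then
\[
\limsup_{t\to+\infty}t^{-1}\log|wu(x_2,tz_0)|=r(x_2-x_0).
\]
\end{lemma}

\begin{proof}
Replacing $A$ by $z_0A$, we may assume that $z_0=1$. In case (ii) put $x_1=x_2$. Let $d=x_1-x_0$ and $E=\sum_{\alpha\in\Sigma}E_\alpha$, and write $\alpha=r+i\beta_\alpha$ for $\alpha\in\Sigma$.

\textbf{Step 1. A slowly varying vector.} For a small $\eta>0$, to be chosen later, put $s=x_0+\eta$ and
\[
T(\l)=e^{-\eta\l A}Eu(s,\l).
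\]
Fix $\tau_0\in(0,1)$ with $h(x_0,1\pm i\tau_0)=0$. By \eqref{affine}, $h(s,1\pm i\tau_0)\le2\eta\|A\|$, while $h(s,1)=r\eta$. Convexity in $z$ and \eqref{ind} give
\begin{equation}\label{Tbound}
|T(\l)|\le\exp\bigl(M\eta|\Im\l|+o(|\l|)\bigr),\qquad|\Im\l|\le\tau_0\Re\l,
\end{equation}
with a constant $M\ge\|A\|$ independent of $\eta$.

Let $\l\to+\infty$ along the real axis, and write $\varrho$ for any quantity of the form $o(|T(\l)|)+O(e^{-c\l})$. Suppose $\Re a_j\ne r$. The affine function $m_j(1)+x\Re a_j$ does not exceed $r(x-x_0)$ on $[x_0,x_2]$ and has a different slope. Hence it is strictly smaller on $[s,x_1]$; in case (ii) this uses $\Re a_j<r$. So \eqref{rep} gives
\[
u(x,\l)=P(x,\l)e^{(x-x_0)\l A}T_0(\l)+O\bigl(e^{(r(x-x_0)-c)\l}\bigr),\qquad x\in[s,x_1],
\]
with $T_0=e^{x_0\l A}Ec(\l)$. Taking $x=s$ and using $P=I+o(1)$, we find that $T_0=T+\varrho$. Therefore, uniformly in $x\in[s,x_1]$,
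\begin{equation}\label{uT}
u(x,\l)=e^{(x-x_0)\l A}T(\l)+e^{r(x-x_0)\l}\varrho .
\end{equation}
Since $h(s,1)=r\eta>0$, relations \eqref{Tbound} and \eqref{uT} imply
\begin{equation}\label{Tlarge}
\limsup_{\l\to+\infty}\l^{-1}\log|T(\l)|=0.
\end{equation}

\textbf{Step 2. Contribution of the jumps.} Put $U_{jk}=V_{jk}/(a_j-a_k)$ if $a_j\ne a_k$, and $U_{jk}=0$ otherwise. Then $AU-UA=V$. By \eqref{inh}, in the sense of measures,
\[
d\bigl[(\l+U)u\bigr]=\l A(\l+U)u\,dx+(dU+UV\,dx)u+(\l+U)g\,dx .
\]
Let $\mu$ be the measure on $[s,x_1]$ that equals $dU+UV\,dx$ on $(s,x_1)$ and has atoms $U(s+)$ at $s$ and $-U(x_1-)$ at $x_1$. Integration gives
\begin{multline*}
\l u(x_1,\l)=\l e^{(x_1-s)\l A}u(s,\l)+\int_{[s,x_1]}e^{(x_1-x)\l A}\,d\mu(x)\,u(x,\l)\\
+\int_s^{x_1}e^{(x_1-x)\l A}(\l+U)g\,dx .
\end{multline*}
Let $w$ be any row with $wE_\gamma=0$ whenever $\Re\gamma>r$, and put
\[
\varphi_w(\l)=\l e^{-rd\l}wu(x_1,\l),\qquad
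\omega_{\gamma\gamma'}(x)=\beta_\gamma(x_1-x)+\beta_{\gamma'}(x-x_0),\quad\gamma,\gamma'\in\Sigma .
\]
Multiply the identity by $e^{-rd\l}w$ and insert \eqref{uT} into the integral against $\mu$. The term containing $g$ is $O(\l e^{-r\eta\l})$. Consider a block $E_\gamma$ with $\Re\gamma<r$. Its contribution to the first term is $O(e^{-c\l})$, and its contribution to the integral over $[s,x_1)$ is $\varrho$ by dominated convergence. We obtain
\begin{multline}\label{phi}
\varphi_w(\l)=\sum_{\gamma\in\Sigma}e^{id\beta_\gamma\l}\bigl(\l w+w\mu(\{x_1\})\bigr)E_\gamma T(\l)\\
+\sum_{\gamma,\gamma'\in\Sigma}\int_{[s,x_1)}e^{i\omega_{\gamma\gamma'}(x)\l}\,wE_\gamma\,d\mu(x)\,E_{\gamma'}T(\l)+\varrho .
\end{multline}

\textbf{Step 3. Averaging.} Put
\[
\langle F\rangle_R=\int_{R/2}^{3R/2}F(\l)e^{-(\l-R)^2/R}\,d\l .
\]
Suppose that $F$ is holomorphic in a closed sector adjacent to the positive axis, on either side, and that there
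\begin{equation}\label{decay}
|F(\l)|\le\exp\bigl(-\delta|\Im\l|+o(|\l|)\bigr),\qquad\delta>0 .
\end{equation}
Then $\langle F\rangle_R=O(e^{-cR})$. To see this, replace the segment by the other three sides of a rectangle of height $\tau R$ in the sector. The integrand is at most $e^{(\tau^2-\delta\tau+o(1))R}$ on the horizontal side and $e^{(\tau^2-1/4+o(1))R}$ on the vertical sides. It remains to take $\tau$ small. The estimate is uniform over families that satisfy \eqref{decay} uniformly.

Let $T^\sharp(\l)=T(\bar\l)^*$, a holomorphic row. By \eqref{Tbound}, for $m=0,1$ and $\delta>2M\eta$,
\begin{equation}\label{far}
\langle\l^me^{i\omega\l}TT^\sharp\rangle_R=O(e^{-cR})\quad\text{uniformly in real $\omega$ with }|\omega|\ge\delta .
\end{equation}
The matrix $\langle TT^\sharp\rangle_R$ is non-negative, with trace $\theta_R=\langle|T|^2\rangle_R$. By \eqref{Tbound} and Cauchy's estimate, $|T'(\l)|\le e^{o(\l)}$ on the positive axis. Together with \eqref{Tlarge}, this gives a sequence $R\to\infty$ along which $\theta_R\ge e^{-o(R)}$. Passing to a subsequence, we may assume that
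\[
\theta_R^{-1}\langle TT^\sharp\rangle_R\to Z,\qquad Z\ge0,\quad\tr Z=1,\quad EZ=Z .
\]
Along this sequence, $\langle\varrho T^\sharp\rangle_R$ and all exponentially small quantities are $o(\theta_R)$. The matrix $Z$ depends on $\eta$.

\textbf{Step 4. Isolating one jump.} Let $\alpha\ne\alpha'$ lie in $\Sigma$. Call $\xi\in\Xi\cap(x_0,x_1)$ \emph{separated} for $(\alpha,\alpha')$ if
\[
\omega_{\alpha\alpha'}(\xi)\ne\omega_{\gamma\gamma'}(\xi')\quad\text{for all }\xi'\in\Xi\text{ and all }(\gamma,\gamma')\ne(\alpha,\alpha').
\]
In particular, $\omega_{\alpha\alpha'}(\xi)$ then differs from all the constants $\omega_{\gamma\gamma}=d\beta_\gamma$.

All but finitely many $\xi$ are separated. Indeed, a pair $(\gamma,\gamma)$ excludes at most one point. Let $\gamma\ne\gamma'$, and suppose that $\omega_{\alpha\alpha'}(\xi_m)=\omega_{\gamma\gamma'}(\xi'_m)$ for three distinct points $\xi_1,\xi_2,\xi_3$. Then
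\[
(\alpha'-\alpha)(\xi_m-\xi_1)=(\gamma'-\gamma)(\xi'_m-\xi'_1),\qquad m=2,3 .
\]
By (R1), $\{\xi'_1,\xi'_m\}=\{\xi_1,\xi_m\}$ for $m=2,3$, so $\xi'_m=\xi_m$ for all $m$. The affine functions $\omega_{\alpha\alpha'}$ and $\omega_{\gamma\gamma'}$ therefore coincide. Evaluating them at $x_0$ and $x_1$ gives $(\gamma,\gamma')=(\alpha,\alpha')$.

Fix a row $w$ as in Step 2, a separated point $\xi$, and $\eps>0$. Put $\omega_*=\omega_{\alpha\alpha'}(\xi)$. We claim that, for all sufficiently small $\eta$,
\begin{equation}\label{claim}
\langle e^{-i\omega_*\l}\varphi_wT^\sharp\rangle_R=O(e^{-cR})\quad\Longrightarrow\quad|wE_\alpha J(\xi)E_{\alpha'}Z|\le\eps .
\end{equation}
Choose $\delta>0$ with $|\omega_*-d\beta_\gamma|>2\delta$ for all $\gamma\in\Sigma$. Let $\sigma(\delta)$ be the sum, over all $(\gamma,\gamma')$, of the variations of $dU+UV\,dx$ on the sets
\[
\{x\in(x_0,x_1):\ 0<|\omega_{\gamma\gamma'}(x)-\omega_*|<\delta\}.
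\]
It does not depend on $\eta$, and $\sigma(\delta)\to0$ as $\delta\to0$. Take $\eta$ so small that $s<\xi$ and $2M\eta<\delta$. Then $|\omega_{\gamma\gamma'}(s)-d\beta_\gamma|<\delta$, so $|\omega_{\gamma\gamma'}(s)-\omega_*|>\delta$.

Multiply \eqref{phi} by $e^{-i\omega_*\l}T^\sharp$ and average. By \eqref{far}, the first sum is negligible. So is the part of the second sum where $|\omega_{\gamma\gamma'}(x)-\omega_*|\ge\delta$, which includes the atom at $s$. The part where $0<|\omega_{\gamma\gamma'}(x)-\omega_*|<\delta$ is at most $|w|\sigma(\delta)\theta_R$. Since $\xi$ is separated, the part where $\omega_{\gamma\gamma'}(x)=\omega_*$ equals
\[
(\alpha-\alpha')^{-1}wE_\alpha J(\xi)E_{\alpha'}\langle TT^\sharp\rangle_R .
\]
Divide by $\theta_R$ and pass to the limit. This proves \eqref{claim}, provided $\delta$ was chosen with $|\alpha-\alpha'|\,|w|\,\sigma(\delta)\le\eps$.

\textbf{Step 5. Proof of (ii).} By \eqref{ind} the upper limit in (ii) is at most $rd$. Suppose it is smaller. Then $\varphi_w=O(e^{-c\l})$, so the premise of \eqref{claim} holds for every $\omega_*$. For each $\alpha'\in\Sigma$ choose $\alpha\in\Sigma\setminus\{\alpha'\}$. Since $wE_\alpha\ne0$, condition (R2) provides finitely many separated points $\xi$ for which the rows $wE_\alpha J(\xi)E_{\alpha'}$ span all rows of the form $vE_{\alpha'}$. These points do not depend on $\eps$ or $\eta$. By \eqref{claim}, $\|Z\|=\|EZ\|\le\mathrm{const}\cdot\eps$ for small $\eta$, with a constant independent of $\eps$. This contradicts $\tr Z=1$.

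\textbf{Step 6. Proof of (i).} Suppose that $d\alpha\notin K(x_1)$. Since $h(x_1,1)=rd$, the line $\Re\kappa=rd$ supports $K(x_1)$ along a segment, possibly a single point. Assume that this segment lies below $d\alpha$; in the other case the lower sector is replaced by the upper one. Choose $\beta<d\beta_\alpha$ with $rd+i\beta$ above the segment. Then $h(x_1,1-i\tau)\le rd+\beta\tau$ for small $\tau\ge0$. Hence, for every row $w=wE_\alpha$,
\[
|\varphi_w(\l)|\le\exp\bigl(\beta|\Im\l|+o(|\l|)\bigr)
\]
in a sector adjacent to the positive axis from below. By \eqref{Tbound} and Step 3,
\begin{equation}\label{oneside}
\langle\l^{-m}e^{-i\omega\l}\varphi_wT^\sharp\rangle_R=O(e^{-cR}),\qquad m=0,1,\quad\omega>\beta+M\eta .
\end{equation}

By \eqref{phi}, $\l^{-1}\varphi_w=e^{id\beta_\alpha\l}wT+\varrho$. For small $\eta$ we may take $m=1$ and $\omega=d\beta_\alpha$ in \eqref{oneside}. This gives $wZ=0$, that is, $E_\alpha Z=0$.

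Now let $\alpha'\in\Sigma\setminus\{\alpha\}$. For $\xi$ near $x_0$ we have $\omega_{\alpha\alpha'}(\xi)>\beta$. By (R2), we can choose finitely many such separated points and rows $w=wE_\alpha$ so that the rows $wJ(\xi)E_{\alpha'}$ span all rows $vE_{\alpha'}$. For small $\eta$, relations \eqref{oneside} and \eqref{claim} give $\|E_{\alpha'}Z\|\le\mathrm{const}\cdot\eps$. Again this contradicts $\tr Z=1$.
\end{proof}

\section{Completeness results}\label{sec:compl}

\subsection{Sufficient conditions of completeness}

\begin{theorem}\label{th:suff}
Let $Q\in L^1$, let conditions \eqref{bc} be proper, and let the spectrum of $L=L_{C,D}(Q)$ have maximal density. Assume that one of the following holds:

(a) the $b_j$ are distinct vertices of $\conv\{0,b_1,\dots,b_n\}$;

(b) the $b_j$ are distinct and $Q$ is rough;

(c) $Q$ is rough, and none of the subspaces $\ker C$, $\ker D$, $C^*\ker D^*$, $D^*\ker C^*$ contains an eigenspace of $B$.

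\noindent Then $L$ and $L^*$ are complete.
\end{theorem}

\begin{proof}
The hypotheses are preserved by the three transformations of Section~\ref{sec:prelim}; for (c), see \eqref{adj}. So we may assume that $V$ is reduced, and it suffices to prove that $f=0$ whenever $(L-\l)^{-1}f$ is entire. Suppose that $f\ne0$. By Lemma~\ref{lem:K}(i), $K(0)$ and $K(1)$ are not both $\{0\}$.

If the $b_j$ lie on one line through the origin, properness means that $n-r_0\le p(z)\le r_1$ for all feasible $z$. Then Lemma~\ref{lem:ends} gives a contradiction. So we assume that $\Pi$ is two-dimensional.

\textbf{Step 1.} We show that one of $K(0)$, $K(1)$ is $\{0\}$. Suppose not. After a reflection we may assume that $r_0\ge n/2$. Since $p(z)+p(-z)=n$, Lemma~\ref{lem:ends} shows that $h(0,z)$ and $h(0,-z)$ are never both positive. Hence $K(0)=[0,\kappa]$ with $\kappa\ne0$. Since $n-r_0\le r_1$, the same lemma shows that $h(0,z)$ and $h(1,z)$ are never both positive. Hence $K(1)=[0,-\tau\kappa]$ with $\tau>0$.

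It follows that $p(z)<n-r_0$ when $\Re(\kappa z)>0$, and $p(z)>r_1$ when $\Re(\kappa z)<0$. So $p$ jumps by at least $2$ across the line $\Re(\kappa z)=0$. This means that $a_j$ lies on the ray through $-\kappa$ for at least two indices $j$, which is impossible in case (a).

Let $Q$ be rough. By \eqref{convex}, $K(x)\subset\bR\kappa$ for all $x$. So in the half-plane $\Re(\kappa z)<0$ we have $h(x,z)=-\psi(x)\Re(\kappa z)$, where $\psi\ge0$ is convex and piecewise linear, and $\psi(0)=0<\psi(1)$. Let $x_0$ be the largest zero of $\psi$. Then $\psi(x)=\sigma(x-x_0)$, with $\sigma>0$, on some interval $[x_0,x_2]$. Choose an eigenvalue $\alpha\notin\bR\kappa$ of $A$, and then $z_0$ with $\Re(\alpha z_0)=-\sigma\Re(\kappa z_0)=1$. Lemma~\ref{lem:jumps}(i) gives $(x_1-x_0)\alpha\in K(x_1)\subset\bR\kappa$ for $x_1\in(x_0,x_2)$, a contradiction.

\textbf{Step 2.} After a reflection we may assume that $K(0)=\{0\}$. Let $x_0<1$ be the largest point with $K(x_0)=\{0\}$, and let $\Pi'$ be as in Lemma~\ref{lem:K}(ii). Then $\Pi'\ne\{0\}$.

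We show that $\Pi'=\Pi$ if $Q$ is rough. Let $\alpha\notin\Pi'$ be an eigenvalue of $A$ such that $\alpha$ and $\Pi'$ do not lie on one line. Two distinct supporting lines of $\Pi'$ pass through $\alpha$, and at least one of them misses the origin. Thus there is $z_0$ with
\[
\Re(\alpha z_0)=\max_{\kappa\in\Pi'}\Re(\kappa z_0)>0 .
\]
Since $K(x)=(x-x_0)\Pi'$ for $x$ close to $x_0$, Lemma~\ref{lem:jumps}(i) gives $\alpha\in\Pi'$, a contradiction. So no such $\alpha$ exists. As $\Pi$ is two-dimensional, $\Pi'$ cannot be a segment, and then $\Pi'$ contains every $a_j$.

\textbf{Step 3. Cases (a) and (b).} By Step 2, $\Pi'$ contains a vertex $a_j$ of $\Pi$, and $a_j$ is a simple eigenvalue of $A$. Choose a feasible $z$ such that $\Re(a_jz)>0$ and $\Re(a_jz)>\Re(a_lz)$ for $l\ne j$. Lemma~\ref{lem:K}(ii) gives
\[
\vartheta:=h(1,z)=(1-x_0)\Re(a_jz)>0 .
\]
Since $h(x_0,z)=0$, we have $m_l(z)+\Re(a_lz)\le(1-x_0)\Re(a_lz)<\vartheta$ for $l\ne j$. Let $P_j$ be the $j$th column of $P(1,\l)$. By \eqref{rep}, on the ray $\l=tz$,
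\[
u(1,\l)=c_j(\l)e^{\l a_j}P_j+O(e^{(\vartheta-c)t}).
\]
The function $Du(1,\l)=-Cu(0,\l)$ has zero exponential type. Hence $|c_je^{\l a_j}|\,|DP_j|=O(e^{(\vartheta-c)t})$, and therefore
\[
|DP_j|\,|u(1,\l)|=O(e^{(\vartheta-c)t}).
\]
On the other hand, $r_1\ge1$ and $p(z)\ge1$, so every maximizing set in \eqref{H} contains $j$. By \eqref{expand},
\[
\Delta(\l)=O^*\bigl(e^{H(\l)}(|DP_j|+e^{-ct})\bigr).
\]
Consequently $\Delta(\l)u(1,\l)=O(e^{H(\l)+(\vartheta-c)t})$. Lemma~\ref{lem:crg}(ii) gives $h(1,z)<\vartheta$, a contradiction.

\textbf{Step 4. Case (c).} By Step 2 and Lemma~\ref{lem:K}(ii), $K(x)=(x-x_0)\Pi$ on $[x_0,1]$. Choose a side of $\Pi$ whose line misses the origin, and write this line as $\Re(\kappa z_0)=r$ with $r>0$. Both ends of the side are eigenvalues of $A$. Since $DE_\alpha\ne0$ for all $\alpha$, some linear combination $w$ of the rows of $D$ satisfies $wE_\alpha\ne0$ for all $\alpha$. By the boundary conditions, $wu(1,\cdot)$ has zero exponential type. This contradicts Lemma~\ref{lem:jumps}(ii) with $x_2=1$.
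\end{proof}

\begin{corollary}\label{cor:explicit}
Let the $b_j$ be distinct. Assume that they are vertices of $\conv\{0,b_1,\dots,b_n\}$, or that $Q$ is rough.

(i) If conditions \eqref{bc} are proper and Proposition~\ref{prop:density}(i) applies, then $L_{C,D}(Q)$ and its adjoint are complete.

(ii) If $Q$ satisfies Proposition~\ref{prop:density}(ii), then $L_{C,D}(Q)$ and its adjoint are complete for all proper boundary conditions.
\end{corollary}

For example, let $\{\xi_m\}$ be a dense sequence satisfying (R1), and choose the exponents as in Proposition~\ref{prop:density}(ii). Then Corollary~\ref{cor:explicit}(ii) applies to the potential
\begin{equation}\label{universal}
q_{jj}=0,\qquad q_{jk}(x)=x^{\nu^0_{jk}}(1-x)^{\nu^1_{jk}}+x(1-x)\sum_{\xi_m<x}2^{-m},\quad j\ne k .
\end{equation}

\begin{remark}
The plan of first disposing of one endpoint, and then proving uniqueness for the resulting Volterra problem, comes from Shkalikov's treatment of separated conditions for \eqref{ode}~\cite{Shk76}; see also~\cite{Khr}.

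Maximal density alone does not imply completeness. Take $B=\diag(1,i,(1+i)/4)$, $Q=0$, and the conditions
\[
y_1(0)=y_2(0)=y_1(1)+y_2(1),\qquad y_3(0)=0 .
\]
Here $r_0=3$, $r_1=1$ and $\Delta(\l)=1-e^{i\l}-e^{-\l}$, so the density is maximal. However, $y_3\equiv0$ for every root function.
\end{remark}

\subsection{Necessary conditions of completeness}

\begin{proposition}\label{prop:nec}
If conditions \eqref{bc} are not proper, then $L_{C,D}(Q)$ is incomplete for every $Q\in L^1$.
\end{proposition}

\begin{proof}
If $C=0$ or $D=0$, there are no root functions. It remains to consider the collinear case. We multiply $L$ by a constant and apply a reflection, if necessary, and the gauge transform. We may then assume that $A$ is real and has $p>r_1$ positive entries, and that $V$ is reduced. Let $a$ be the smallest positive entry of $A$. Every function $y$ in the domain of $L$ has $y(0)$ in the subspace $\mathcal N=\{v:Cv\in\ran D\}$, whose dimension is $r_1$.

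By Lemma~\ref{lem:birk}, the rows of $e^{-\l Ax}P^{-1}(x,\l)$ that correspond to positive $a_j$ are bounded and holomorphic in a half-plane $\Re\l\ge R_0>0$. They solve the equation $\psi'=-\psi(\l A+V)$. At $x=0$, their restrictions to $\mathcal N$ form a $p\times r_1$ matrix. Since $p>r_1$, this matrix has a bounded holomorphic left null vector $v(\l)\not\equiv0$, built from its minors. The number $\tau=-\limsup_{t\to+\infty}t^{-1}\log|v(t)|$ is finite, and $e^{\tau\l}v(\l)$ is still bounded by the Phragm\'en--Lindel\"of theorem. Combining the rows with the coefficients $e^{\tau\l}v(\l)$, we get a bounded holomorphic solution $\psi$ such that
\begin{equation}\label{psi}
\psi(0,\l)\mathcal N=0,\qquad\psi(1,\l)=O(e^{-a\Re\l}),\qquad\limsup_{t\to+\infty}\frac{\log|\psi(0,t)|}t=0 .
\end{equation}

Let $(L-\l_0)y=\wt y$, where $y$ is a root function. Integrating $(\psi y)'$ gives
\[
(\l-\l_0)\int_0^1\psi Ay\,dx=\int_0^1\psi A\wt y\,dx-\psi(1,\l)y(1).
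\]
By induction along Jordan chains, $\int_0^1\psi Ay\,dx=O(e^{-a\Re\l})$ for large $\Re\l$. For real $t$ put
\[
F_t(x)=\frac1{2\pi i}\int_{\Re\l=\sigma}e^{\l t}\l^{-2}\psi(x,\l)\,d\l,\qquad\sigma>R_0 .
\]
This function is continuous in $x$ and independent of $\sigma$. Letting $\sigma\to\infty$, we see that $\int_0^1F_tAy\,dx=0$ for every root function $y$ and every $t<a$. If $F_t\equiv0$ for all $t<a$, then Laplace inversion gives $\psi(0,\l)=O(\l^2e^{-a\l})$ as $\l\to+\infty$, contrary to \eqref{psi}. Hence some non-zero function $(F_tA)^*$ is orthogonal to all root functions.
\end{proof}

\subsection{Generic potentials}

\begin{theorem}\label{th:main}
Let $B$ be any nonsingular complex diagonal matrix. For boundary conditions \eqref{bc} the following are equivalent:

(i) $L_{C,D}(Q)$ is complete for some $Q\in L^1([0,1];\bC^{n\times n})$;

(ii) $L_{C,D}(Q)$ and its adjoint are complete for all $Q$ in a dense $G_\delta$ subset of $L^1([0,1];\bC^{n\times n})$;

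(iii) the boundary conditions are proper.

\noindent If the $b_j$ are distinct, there is one dense $G_\delta$ set for which (ii) holds under all proper boundary conditions.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:nec}.

For $e\in L^2$ and $\eps>0$, let $\cO(e,\eps)$ be the set of triples $(C,D,Q)$ with the following property: $\Delta\not\equiv0$, and $e$ is at distance less than $\eps$ both from the span of the root functions of $L$ and from that of $L^*$. The Green matrix of $L$ is (see~\cite[Lemma~6.1]{LM})
\begin{equation}\label{green}
\Phi(x,\l)\Bigl[\mathbf 1_{\{t<x\}}I-(C+D\Phi(1,\l))^{-1}D\Phi(1,\l)\Bigr]\Phi^{-1}(t,\l)A .
\end{equation}
It depends continuously on $(C,D,Q)$, uniformly for $\l$ on any circle that contains no zeros of $\Delta$. The corresponding Riesz projections and their adjoints are therefore norm continuous. Hence $\cO(e,\eps)$ is open. The operators $L$ and $L^*$ are both complete if and only if $(C,D,Q)\in\cO(e,1/m)$ for all $m\in\mathbb N$ and all $e$ in a countable dense set.

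\emph{Distinct $b_j$.} The potentials of Corollary~\ref{cor:explicit}(ii) are dense. To see this, keep $V_d$ fixed, approximate $\wt V$ by a smooth reduced potential vanishing near the endpoints, and add a small multiple of \eqref{universal}. The proper pairs $(C,D)$ form an open set, which is a countable union of compact sets $\mathcal C_l$. The set of $Q$ with $\mathcal C_l\times\{Q\}\subset\cO(e,1/m)$ is open, and it is dense by Corollary~\ref{cor:explicit}(ii). Baire's theorem proves the last assertion of the theorem.

\emph{General $B$.} Fix a proper pair $(C,D)$. It suffices to show that the open set $\{Q:(C,D,Q)\in\cO(e,\eps)\}$ is dense. Let $Q$ be rough, with gauge matrix $W$. Choose matrices $R_0,R_1$ of arbitrarily small norm such that
\[
\cD^z\bigl(e^{-R_0},e^{R_1}W(1)\bigr)\ne0\quad\text{for all feasible }z,
\]
and such that the pair $(C',D')=(Ce^{-R_0},De^{R_1})$ satisfies condition (c) of Theorem~\ref{th:suff}. The first requirement excludes a nowhere dense set, by Lemma~\ref{lem:poly}(i). So does the second, because the four subspaces in (c) differ from $\bC^n$ and are moved by the matrices $e^{R_0}$, $e^{-R_1}$, $e^{-R_0^*}$, $e^{R_1^*}$, respectively.

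By \eqref{expand} and Lemmas~\ref{lem:birk} and~\ref{lem:crg}(i), the spectrum of $L_{C',D'}(Q)$ has maximal density. By Theorem~\ref{th:suff}, $(C',D',Q)\in\cO(e,\eps)$. Now define $Q_m=-A^{-1}V_m$, where
\[
V_m=V+mR_0\mathbf 1_{(0,1/m)}+mR_1\mathbf 1_{(1-1/m,1)} .
\]
The corresponding fundamental matrices and their inverses are bounded uniformly in $m$ and $x$, locally uniformly in $\l$. Moreover,
\[
\Phi_m(x,\l)\to\Phi(x,\l)e^{R_0}\quad(0<x<1),\qquad\Phi_m(1,\l)\to e^{R_1}\Phi(1,\l)e^{R_0},
\]
locally uniformly in $\l$. By \eqref{green}, the Green matrices of $L_{C,D}(Q_m)$ converge boundedly almost everywhere to that of $L_{C',D'}(Q)$. So the Riesz projections converge in norm, and $(C,D,Q_m)\in\cO(e,\eps)$ for large $m$. Finally, $\|V_m-V\|_{L^1}\le\|R_0\|+\|R_1\|$, and rough potentials are dense. This proves that (iii) implies (ii).
\end{proof}

\section{Application to equations of order $n$}\label{sec:ode}

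Let $n\ge3$ and $\widehat y=\col(y,y',\dots,y^{(n-1)})$. Consider \eqref{ode} with the general two-point conditions
\begin{equation}\label{odebc}
C\widehat y(0)+D\widehat y(1)=0,\qquad\rank\begin{pmatrix}C&D\end{pmatrix}=n,
\end{equation}
and let $\mathcal L$ be the corresponding operator in $L^2[0,1]$. Write \eqref{ode} as $\widehat y\,'=M(x,\l^n)\widehat y$ with the companion matrix $M$. Define $\Delta(\l)$, $H$ and maximal density as before, with $a_j=e^{2\pi ij/n}$.

\subsection{Completeness for all boundary conditions}

\begin{theorem}\label{th:ode}
(i) If $C\ne0$, $D\ne0$, and the zeros of $\Delta$ have maximal density, then $\mathcal L$ and $\mathcal L^*$ are complete.

(ii) Let the coefficients $p_s\in L^1$ be constant near $0$ and constant near $1$. Put
\[
F_m(\kappa)=\kappa^n+\sum_{s=0}^{n-2}p_s(m)\kappa^s,\qquad m=0,1,
\]
and assume that $F_0$ and $F_1$ together have $2(n-1)$ distinct critical values. Then $\mathcal L$ and $\mathcal L^*$ are complete for all conditions \eqref{odebc} with $C\ne0$ and $D\ne0$.

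(iii) The conclusion of (ii) holds for all $(p_0,\dots,p_{n-2})$ in a dense $G_\delta$ subset of $(L^1[0,1])^{n-1}$.
\end{theorem}

\begin{proof}
(i) By Birkhoff's theorem~\cite[\S4]{Nai}, on every ray there is a fundamental system with
\begin{equation}\label{odeas}
y_j^{(s)}(x,\l)=(a_j\l)^se^{a_j\l x}\bigl(1+O(\l^{-1})\bigr),\qquad0\le s\le n-1 .
\end{equation}
So the companion system has a fundamental matrix $P(x,\l)e^{\l Ax}$ with $P^{\pm1}=O^*(1)$. This is the only property of $P$ used in \eqref{expand}, in Lemmas~\ref{lem:crg}, \ref{lem:K} and~\ref{lem:ends}, and in case (a) of Theorem~\ref{th:suff}. The $a_j$ are distinct vertices of $\Pi$. Apply those arguments to $u=\widehat y$, where $y=(\mathcal L-\l^n)^{-1}f$. They show that $f=0$ whenever $y$ is entire. Thus $\mathcal L^*$ is complete.

For $\mathcal L$ we use the transposed problem for a row $v=(v_1,\dots,v_n)$:
\[
v'=-vM(x,\mu)+(\bar f,0,\dots,0),\qquad(v(0),v(1))\in\{(wC,-wD):w\text{ a row}\}.
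\]
Integration of $(v\widehat y)'$ shows that $\bar v_n=-(\mathcal L^*-\bar\mu)^{-1}f$. If $f$ is orthogonal to the root functions of $\mathcal L$, then $v_n$ is entire in $\mu$. So is $v$. Indeed, the leading coefficient at a pole would solve $v'=-vM$ with $v_n\equiv0$, and would vanish because $M$ is a companion matrix.

The transposed system has the fundamental matrix $(P^T)^{-1}e^{-\l Ax}$. Its boundary matrices have ranks $r_1$ and $r_0$, and its characteristic determinant has the same zeros as $\Delta$. So the same arguments apply and give $f=0$.

(ii) Fix a feasible $z$. Let $S$ be the maximizing set in \eqref{H}, and let $k=|S|$. Denote by $\kappa^m_j=a_j\l+O(\l^{-1})$ the roots of $F_m(\kappa)=\l^n$, and put $\mathbf v(\kappa)=\col(1,\kappa,\dots,\kappa^{n-1})$.

On an interval $[0,\delta]$ we have $y_j=\sum_lt_{lj}e^{\kappa^0_lx}$. Relations \eqref{odeas} at $x=0$ give $(t_{lj})=I+o(1)$. At $x=\delta$ they give $t_{lj}=O(e^{\delta\Re\l(a_j-a_l)})$, which is exponentially small for $l\in S$, $j\notin S$. Similarly, near $1$ we have $e^{-a_j\l}y_j=\sum_lt'_{lj}e^{\kappa^1_l(x-1)}$, where $(t'_{lj})=I+o(1)$ and $t'_{lj}$ is exponentially small for $l\notin S$, $j\in S$. Therefore, on the ray $\l=tz$,
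\[
\cD_S\bigl(P(0,\l),P(1,\l)\bigr)=(1+o(1))G(\l)+O(e^{-ct}),
\]
where $G$ is the determinant with columns $D\mathbf v(\kappa^1_j)$, $j\in S$, and $C\mathbf v(\kappa^0_j)$, $j\notin S$.

The function $G$ is algebraic. We show that $G\not\equiv0$. Continue the roots of $F_0-\mu$ and $F_1-\mu$ analytically in $\mu$. A simple loop around a critical value of $F_0$ transposes two roots of $F_0-\mu$ and fixes all roots of $F_1-\mu$, and vice versa. A transitive permutation group generated by transpositions is the full symmetric group. Hence the two sets of roots can be permuted arbitrarily and independently. If $G\equiv0$, then every determinant formed from $k$ vectors $D\mathbf v(\kappa^1_j)$ and $n-k$ vectors $C\mathbf v(\kappa^0_j)$ vanishes. For large $\l$ these two families span $\ran D$ and $\ran C$. This contradicts the existence of the basis used in the proof of Lemma~\ref{lem:poly}(i).

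Thus $|G(\l)|\ge ct^{-N}$ for some $N$. By \eqref{expand} and Lemma~\ref{lem:crg}(i) the density is maximal, and (i) applies.

(iii) The coefficients described in (ii) are dense in $(L^1)^{n-1}$, and the Green function depends continuously on the coefficients and on $C$, $D$. So the argument given for distinct $b_j$ in Theorem~\ref{th:main} applies without change.
\end{proof}

\begin{remark}
For $n=2$ the hypothesis on critical values would read $p_0(0)\ne p_0(1)$. This is the first of Malamud's conditions~\cite{Mal} for the Sturm--Liouville problem with degenerate boundary conditions.
\end{remark}

\subsection{Example}
For the expression $y''$, every problem with non-empty discrete spectrum is complete~\cite{Mar}. This is no longer true in higher order, so some hypothesis on the coefficients in Theorem~\ref{th:ode}(ii) is needed even when the spectrum is infinite and discrete.

\begin{proposition}\label{prop:example}
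Let $\omega=e^{i\pi/3}$. The problem
\begin{equation}\label{six}
y^{(6)}=\mu y,\qquad y^{(s)}(1)=(\omega^s+\omega^{2s})\,y^{(s)}(0),\quad s=0,\dots,5,
\end{equation}
has the simple eigenvalues $\mu_k=-(2k+1)^6\pi^6$, $k\ge0$, and no others. Every eigenfunction satisfies
\begin{equation}\label{annih}
\int_0^1\bigl[(x-\bar\omega)^{6m-1}+(x-1)^{6m-1}\bigr]y(x)\,dx=0,\qquad m=1,2,\dots .
\end{equation}
In particular, the system of eigenfunctions has infinite defect.
\end{proposition}

\begin{proof}
Put $\mu=\l^6$ and $z_j=e^{\omega^j\l}$, $j\in\mathbb Z/6\mathbb Z$. Substitute the solutions $e^{\omega^j\l x}$ into the boundary conditions and divide the determinant by their Wronskian at $0$. This gives
\[
\Delta=\det\bigl(\diag(z_j)-\sigma-\sigma^2\bigr),
\]
where $\sigma$ is the cyclic shift. The identity permutation contributes $\prod z_j=1$, and the permutation $j\mapsto j+2$ contributes $1$. Every other contributing permutation is a single cycle going once around $\mathbb Z/6\mathbb Z$. Its set $S$ of fixed points contains no two neighbours, and it contributes $-\prod_{j\in S}z_j$. Since $z_{j-1}z_{j+1}=z_j$ and $z_jz_{j+3}=1$, we get
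\[
\Delta=-4-2\sum_jz_j=-16\cosh\frac\l2\,\cosh\frac{\omega\l}2\,\cosh\frac{\omega^2\l}2 .
\]
This proves the assertion on the spectrum.

An eigenfunction $y$ is entire. Since $y^{(6)}=\mu y$, it satisfies the relations in \eqref{six} for all $s\ge0$. By Taylor's formula, $y(1+t)=y(\omega t)+y(\omega^2t)$ for all $t\in\bC$. In particular,
\begin{equation}\label{fe}
y(1+\bar\omega^2x)-y(\bar\omega x)=y(x).
\end{equation}
Integrate $(\zeta-\bar\omega)^{6m-1}y(\zeta)$ around the triangle with vertices $0$, $1$, $\bar\omega$. Parametrize the two sides ending at $\bar\omega$ by $\zeta=1+\bar\omega^2x$ and $\zeta=\bar\omega x$, $x\in[0,1]$. On both of them $(\zeta-\bar\omega)^{6m-1}d\zeta=(x-1)^{6m-1}dx$. Cauchy's theorem and \eqref{fe} give \eqref{annih}. The polynomials in \eqref{annih} have distinct degrees, so the defect is infinite.
\end{proof}

\end{document}
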